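\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{remark}[thm]{REMARK}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}

\title[A short proof of the spectral inequality]{A short proof of the spectral inequality for analytic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the spectral inequality of Lebeau and Moyano on thick subsets of $\R^d$ for the operator
\[
H=-\Delta_g+V(x)
\]
with analytic metric and potential. An analytic bound for functions of bounded energy follows from the Leibniz formula and the invariance of spectral subspaces under $H$. Jensen's inequality on a product of strips then gives the result. No condition on the decay of the coefficients is needed.
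\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Fix $d\geq 1$, a Riemannian metric $g$ on $\R^d$ and a real potential $V$, and consider
\[
H:=-\Delta_g+V(x).
\]
For analytic long-range perturbations of the flat Laplacian, Lebeau and Moyano \cite{LM} showed that a function of energy less than $\mu$ is controlled by its restriction to any thick set, at a cost $e^{C\sqrt\mu}$. This note contains a short proof of their theorem. Besides the spectral theorem and ordinary elliptic regularity in Sobolev spaces, it uses the formulas of Leibniz, Cauchy and Plancherel, the subharmonicity of $\log|F|$ in one complex variable, and Jensen's inequality.

\subsection{The geometric condition}
A Lebesgue measurable set $\omega\subset\R^d$ is called \emph{thick} if there are $R,\delta>0$ such that
\begin{equation}\label{thick}
\operatorname{mes}\{t\in\omega:\ |t-x|<R\}\geq\delta\qquad\text{for every }x\in\R^d.
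\end{equation}

\subsection{Main result}
For $a>0$ write $U_a=\{z\in\comp^d:\ |\Im z|<a\}$. We assume that there are $a,c>0$ such that
\begin{align}
&g(x)\geq c\,Id\quad\text{for every }x\in\R^d,\label{H1}\\
&\text{$V$ and the entries of $g$ extend to bounded holomorphic functions on $U_a$.}\label{H2}
\end{align}
The operator $H$, with domain $\{u\in L^2:\ Hu\in L^2\}$, is then self-adjoint in $L^2(\R^d;\sqrt{\det g}\ud x)$; see Section \ref{sec:spectral}. For $\mu\in\R$ we set
\[
\Pi_\mu=\mathbf 1_{(-\infty,\mu)}(H),\qquad \mu_+=\max(\mu,0).
\]

\begin{thm}\label{main}
Suppose that $(g,V)$ satisfies \eqref{H1}--\eqref{H2} and that $\omega$ satisfies \eqref{thick}. There are $A,C>0$, depending only on $\omega,g,V$, such that
\begin{equation}\label{spec}
\|\Pi_\mu f\|_{L^2(\R^d;\sqrt{\det g}\ud x)}\leq A\,e^{C\sqrt{\mu_+}}\,\|\Pi_\mu f\|_{L^2(\omega;\sqrt{\det g}\ud x)}
\end{equation}
for every $\mu\in\R$ and every $f\in L^2(\R^d)$.
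\end{thm}

This contains \cite[Theorem 1.1]{LM}. There, $g-Id$ and $V$ are holomorphic in some $U_a$ and satisfy symbol estimates of negative order in $U_a$, so \eqref{H2} holds. Condition \eqref{H1} holds because $g$ is continuous, positive definite and tends to $Id$ at infinity. Finally, the factor written $|e^{C\mu_\pm^{1/2}}|$ in \cite{LM} equals $e^{C\sqrt{\mu_+}}$ for both signs of $\mu$.

\subsection{A special case: the flat Laplacian}
For $g=Id$, $V=0$ and $\mu=\tau^2$ with $\tau\geq0$, inequality \eqref{spec} becomes
\begin{equation}\label{LS}
\|f\|_{L^2(\R^d)}\leq Ae^{C\tau}\|f\|_{L^2(\omega)}\qquad\text{if }\ \operatorname{supp}\hat f\subset\{|\xi|\leq\tau\}.
\end{equation}
This is the theorem of Kacnel'son \cite{Ka} and Logvinenko--Sereda \cite{LS}. It is not used in our proof.

\section{Context and earlier work}

\subsection{Spectral inequalities and their known proofs}
Spectral inequalities on compact manifolds originate in \cite{LR,JL}. On $\R^d$, Kovrijkine \cite{Ko} found the sharp form of the constant in \eqref{LS} by means of the Remez inequality; a streamlined argument of that kind is in \cite[Appendix A.5]{Ma}. Inequality \eqref{LS} is the key to the fact that the heat equation is null controllable from $\omega$ exactly when $\omega$ is thick \cite{EV,WWZZ}.

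\subsubsection{Analytic coefficients}
The proof in \cite{LM} has two parts. One is an interpolation inequality for holomorphic functions on a tube. It is derived from a Carleman estimate for $\overline\partial$ with Green potentials as weights, a reduction to one dimension along rays, and a covering of $\R^d$. The other is a holomorphic extension estimate. It is derived from an elliptic equation in $d+1$ variables, Zerner's lemma, a compactness argument and a deformation of contours. On bounded domains, \cite{AE,AEWZ} combine the same extra variable with analytic regularity theory and a local theorem on propagation of smallness from measurable sets. Wang and Zhang \cite{WZ} use that local theorem to obtain interpolation inequalities on thick sets.

Egidi and Seelmann \cite{ES} deduce spectral inequalities from Bernstein-type bounds on all derivatives, by Kovrijkine's method. Their criterion requires a radius of analyticity that is large compared with the scale of thickness. They verify it for operators with constant coefficients and for the harmonic oscillator.

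\subsubsection{Rough coefficients}
Inequality \eqref{spec} is now known for Lipschitz metrics, by Burq and Moyano \cite{BM} when $V=0$ and by Le Balc'h and Martin \cite{LBM} when $V$ is bounded. See \cite{DLR} for manifolds of bounded curvature. These results go beyond Theorem \ref{main}, but they rest on the deep propagation of smallness theorem of Logunov and Malinnikova \cite{LoMa}.

\subsection{Origin of the arguments used here}
We keep the division into two parts from \cite{LM}, and replace the proof of each. Both new proofs work on all of $\R^d$ at once, without covering and without an extra variable.

Proposition \ref{interp} is a variant of \cite[Proposition 3.1]{LM}. Its proof adapts to a product of strips the classical proof of the Logvinenko--Sereda theorem by the Poisson kernel of a half-plane and Jensen's inequality; see \cite{HJ} and \cite[Chapter 10]{MS}. In dimension one, harmonic measure in strips was used for a similar purpose by Bourgain and Dyatlov \cite{BD}.

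Lemma \ref{comm} is a commutator estimate of the type used by Nelson \cite{Ne} and by Kotake and Narasimhan \cite{KN} to study analytic vectors of elliptic operators. We combine it with the following observation. Since $H$ preserves the range of $\Pi_\mu$, the best constant in an analytic estimate on that range satisfies an inequality that closes on itself. This gives the factor $e^{C\sqrt\mu}$ in a few lines (Proposition \ref{analytic}). We do not know of an earlier use of this step for spectral inequalities.

\subsection{Outline and notation}
Section \ref{sec:interp} proves the interpolation inequality. Section \ref{sec:spectral} collects elementary facts about $H$, and Section \ref{sec:analytic} derives the analytic estimate from them. The two estimates are combined in Section \ref{sec:end}.

We write $\|\cdot\|$ for the norm of $L^2(\R^d;\mathrm{d}x)$, $W^m$ for the $L^2$ Sobolev space of order $m$, and $W^\infty=\bigcap_m W^m$. Given $r>0$, we put, for $u\in W^\infty$ and $n\in\N$,
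\[
p_n(u)=\sum_{|\alpha|\leq n}\frac{r^{|\alpha|}}{\alpha!}\,\|\partial^\alpha u\|,
\qquad p(u)=\sup_n p_n(u)\in[0,\infty].
\]
The radius $r$ is arbitrary in Section \ref{sec:interp} and is chosen in Section \ref{sec:analytic}.

\section{Poisson integrals and an interpolation inequality}\label{sec:interp}

This section is devoted to the following estimate, in which $H$ plays no role.

\begin{proposition}\label{interp}
Let $\omega$ satisfy \eqref{thick}, let $r>0$, and set $\theta=\delta\,(2r\cosh(\pi R/r))^{-d}$. If $p(f)<\infty$ and $0<\varepsilon\leq1$, then
\begin{equation}\label{eq:interp}
\|f\|^2\leq\varepsilon^{\theta-1}\|f\|^2_{L^2(\omega)}+\varepsilon^{\theta}\,p(f)^2.
\end{equation}
\end{proposition}

\subsection{The Poisson kernel of a strip}
Let $\Gamma=\R\cup(\R+ir)$. Let $\nu$ be the probability measure on $\Gamma$ which, on each of the two lines, is equal to
\[
\frac{\mathrm{d}t}{2r\cosh(\pi t/r)},\qquad t=\operatorname{Re}\zeta .
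\]
The next inequality is classical (cf. \cite[Chapter V, \S4]{SW}).

\begin{lemma}\label{strip}
If $F$ is entire and bounded on $\{0\leq\Im\zeta\leq r\}$, then
\[
\log|F(ir/2)|\leq\int_\Gamma\log|F|\ud\nu .
\]
\end{lemma}

\begin{proof}
The function $\phi(v)=\frac r\pi\log\big(i\frac{1+v}{1-v}\big)$ maps the unit disc conformally onto the strip, with $\phi(0)=ir/2$. On the circle, $t=\operatorname{Re}\phi(e^{is})=\frac r\pi\log|\cot\frac s2|$, so $|\mathrm{d}t/\mathrm{d}s|=\frac r\pi\cosh(\pi t/r)$. Thus $\nu$ is the image of $\mathrm{d}s/2\pi$. The function $\log|F\circ\phi|$ is subharmonic and bounded above. Apply the sub-mean value inequality on circles of radius tending to $1$, and use Fatou's lemma.
\end{proof}

\subsection{Proof of Proposition \ref{interp}}
Replacing $\hat f$ by $\mathbf 1_{\{|\xi|\leq\ell\}}\hat f$ does not increase $p(f)$, and these truncations converge to $f$ in $L^2$ as $\ell\to\infty$. We may therefore assume that $\hat f$ has compact support. Then $f$ is entire and bounded on every tube $U_b$. By translation invariance and Taylor's formula,
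\begin{equation}\label{taylor}
\|f(\cdot+\zeta)\|=\|f(\cdot+i\Im\zeta)\|\leq p(f)\qquad\text{for }\zeta\in\Gamma^d.
\end{equation}

Let $P=\nu^{\otimes d}$ and $y=(r/2,\dots,r/2)$, and fix $x\in\R^d$. Lemma \ref{strip}, applied to each variable in turn, gives
\begin{equation}\label{poisson}
\log|f(x+iy)|^2\leq\int_{\Gamma^d}\log|f(x+\zeta)|^2\ud P(\zeta).
\end{equation}
The integrand is bounded above, so the order of integration is immaterial.

Put $S_x=\{t\in\R^d:\ x+t\in\omega\}\subset\Gamma^d$. On the real ball $\{|t|<R\}$ the density of $P$ is at least $(2r\cosh(\pi R/r))^{-d}$, so \eqref{thick} gives $P(S_x)\geq\theta$. Let $w=1$ on $S_x$ and $w=\varepsilon$ on the rest of $\Gamma^d$. Since $\log\varepsilon\leq0$,
\[
(1-\theta)\log\varepsilon\leq\int_{\Gamma^d}\log w\ud P.
\]
Add this to \eqref{poisson}, exponentiate, and apply Jensen's inequality:
\begin{align*}
\varepsilon^{1-\theta}|f(x+iy)|^2
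&\leq\int_{\Gamma^d}w(\zeta)\,|f(x+\zeta)|^2\ud P(\zeta)\\
&\leq\int_{\R^d}(\mathbf 1_\omega|f|^2)(x+t)\ud P(t)+\varepsilon\int_{\Gamma^d}|f(x+\zeta)|^2\ud P(\zeta).
\end{align*}
Integrating in $x$ and using \eqref{taylor}, we obtain
\[
\|f(\cdot+iy)\|^2\leq\varepsilon^{\theta-1}\|f\|^2_{L^2(\omega)}+\varepsilon^\theta p(f)^2 .
\]
The same argument for $\overline{f(\bar z)}$ gives the same bound for $\|f(\cdot-iy)\|^2$. The Fourier transform of $f(\cdot\pm iy)$ is $e^{\mp y\cdot\xi}\hat f$, so by Plancherel and Cauchy--Schwarz
\[
\|f\|^2\leq\|f(\cdot+iy)\|\,\|f(\cdot-iy)\| .
\]
This proves \eqref{eq:interp}.\qed

\section{Spectral preliminaries}\label{sec:spectral}

From now on $K\geq1$ denotes a single constant, depending only on $g$ and $V$, large enough for \eqref{cauchy}, \eqref{elliptic} and \eqref{energy} below to hold.

\subsection{Coefficients and elliptic regularity}
Write
\[
H=-\sum_{j,k}\Big(g^{jk}\partial_j\partial_k+\Big(\partial_jg^{jk}+g^{jk}\frac{\partial_j\det g}{2\det g}\Big)\partial_k\Big)+V
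=\sum_{|\gamma|\leq2}q_\gamma\,\partial^\gamma .
\]
By \eqref{H2} and Cauchy's estimates, the first derivatives of $g$ are bounded on $U_{a/2}$. Since $\det g\geq c^d$ on $\R^d$, we have $|\det g|\geq c^d/2$ on a thinner tube. On that tube the $q_\gamma$ are holomorphic and bounded. Cauchy's estimates then provide $\rho>0$ such that
\begin{equation}\label{cauchy}
\sum_{|\gamma|\leq2}\|\partial^\beta q_\gamma\|_{L^\infty(\R^d)}\leq K\,\beta!\,\rho^{-|\beta|}\qquad\text{for all }\beta\in\N^d .
\end{equation}
Also, $H$ is uniformly elliptic because $g$ is bounded. We may thus apply the following textbook result to it (see \cite[Theorems 18.1.9 and 18.1.13]{Ho}).

\begin{lemma}[Elliptic regularity]\label{reg}
Let $L$ be a uniformly elliptic second order operator on $\R^d$ whose coefficients are smooth and bounded together with each of their derivatives. Let $m\in\N$. If $u\in L^2$ and $Lu\in W^m$, then $u\in W^{m+2}$ and
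\[
\|u\|_{W^{m+2}}\leq C_{L,m}\big(\|Lu\|_{W^m}+\|u\|\big).
\]
\end{lemma}

We need no information on how $C_{L,m}$ depends on $m$. The case $m=0$ shows that the domain of $H$ is $W^2$ and that, with $\Delta$ the flat Laplacian,
\begin{equation}\label{elliptic}
\|(1-\Delta)u\|\leq K\big(\|Hu\|+\|u\|\big)\qquad\text{for }u\in W^2 .
\end{equation}

\subsection{Spectral subspaces}
The density $\sqrt{\det g}$ is bounded above and below by positive constants. Integration by parts shows that $H$ is symmetric in $L^2(\R^d;\sqrt{\det g}\ud x)$ and that $H\geq-\|V\|_{L^\infty}$. Any $u$ in the domain of the adjoint satisfies $Hu\in L^2$ in the sense of distributions, so it lies in the domain of $H$. Hence $H$ is self-adjoint.

Let $E_\mu$ be the range of $\Pi_\mu$, and put $\lambda=\sqrt{1+\mu_+}$. By the spectral theorem, $H$ maps $E_\mu$ to itself, with norm at most $\mu_++\|V\|_{L^\infty}$ in the weighted space. Therefore
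\begin{equation}\label{energy}
Hf\in E_\mu\quad\text{and}\quad\|Hf\|\leq K\lambda^2\|f\|\qquad\text{for }f\in E_\mu .
\end{equation}
By \eqref{energy}, Lemma \ref{reg} and induction on $m$, the space $E_\mu$ with the $L^2$ norm embeds continuously in every $W^m$.

\section{Analytic estimates on spectral subspaces}\label{sec:analytic}

Choose $r\in(0,\rho)$ so small that
\begin{equation}\label{radius}
\eta:=\sum_{\beta\neq0}(r/\rho)^{|\beta|}=(1-r/\rho)^{-d}-1\leq\frac1{2K^2}.
\end{equation}
This choice does not depend on $\mu$. The section establishes the following bound.

\begin{proposition}\label{analytic}
For every $\mu\in\R$ and $f\in E_\mu$, we have $p(f)\leq2e^{3dKr\lambda}\|f\|$.
\end{proposition}

\subsection{The elliptic estimate in the norms \texorpdfstring{$p_n$}{pn}}
We first show that \eqref{elliptic} persists in the norms $p_n$, uniformly in $n$.

\begin{lemma}\label{comm}
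For all $n\in\N$ and $u\in W^\infty$,
\[
p_n\big((1-\Delta)u\big)\leq2K\big(p_n(Hu)+p_n(u)\big).
\]
\end{lemma}

\begin{proof}
Put $v=(1-\Delta)u$. Inequality \eqref{elliptic} for $\partial^\alpha u$ gives
\begin{equation}\label{step}
\|\partial^\alpha v\|\leq K\big(\|\partial^\alpha Hu\|+\|\partial^\alpha u\|+\|[\partial^\alpha,H]u\|\big).
\end{equation}
By the Leibniz formula,
\[
[\partial^\alpha,H]u=\sum_{0\neq\beta\leq\alpha}\frac{\alpha!}{\beta!\,(\alpha-\beta)!}\sum_{|\gamma|\leq2}(\partial^\beta q_\gamma)\,\partial^{\alpha-\beta}\partial^\gamma u .
\]
For $|\gamma|\leq2$ we have $|\xi^\gamma|\leq1+|\xi|^2$, hence $\|\partial^{\alpha-\beta}\partial^\gamma u\|\leq\|\partial^{\alpha-\beta}v\|$. So \eqref{cauchy} yields
\[
\frac{r^{|\alpha|}}{\alpha!}\,\|[\partial^\alpha,H]u\|\leq K\sum_{0\neq\beta\leq\alpha}\Big(\frac r\rho\Big)^{|\beta|}\frac{r^{|\alpha-\beta|}}{(\alpha-\beta)!}\,\|\partial^{\alpha-\beta}v\| .
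\]
The sum of the right-hand side over $|\alpha|\leq n$ is at most $K\eta\,p_n(v)$. Multiplying \eqref{step} by $r^{|\alpha|}/\alpha!$ and summing, we find
\[
p_n(v)\leq K\big(p_n(Hu)+p_n(u)\big)+K^2\eta\,p_n(v).
\]
The last term is finite and, by \eqref{radius}, at most $p_n(v)/2$. It can thus be absorbed on the left.
\end{proof}

\subsection{Proof of Proposition \ref{analytic}}
Fix $n$, and let $M_n$ be the smallest nonnegative constant such that
\[
p_n(f)\leq M_n\|f\|\qquad\text{for all }f\in E_\mu .
\]
It is finite, because $E_\mu$ embeds continuously in $W^n$.

Let $f\in E_\mu$ and $N=3K\lambda$. Splitting $\hat f$ into its parts on $|\xi|\leq N$ and on $|\xi|>N$ gives
\[
\|\partial^\alpha f\|\leq N^{|\alpha|}\|f\|+N^{-2}\|\partial^\alpha(1-\Delta)f\| .
\]
Multiply by $r^{|\alpha|}/\alpha!$ and sum over $|\alpha|\leq n$. Since $\sum_\alpha(rN)^{|\alpha|}/\alpha!=e^{drN}$, Lemma \ref{comm} gives
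\[
p_n(f)\leq e^{drN}\|f\|+2KN^{-2}\big(p_n(Hf)+p_n(f)\big).
\]
Both $f$ and $Hf$ belong to $E_\mu$. By the definition of $M_n$ and \eqref{energy},
\[
p_n(Hf)+p_n(f)\leq M_n\big(\|Hf\|+\|f\|\big)\leq2K\lambda^2M_n\|f\| .
\]
As $f\in E_\mu$ was arbitrary and $4K^2\lambda^2N^{-2}=4/9$, we conclude that
\[
M_n\leq e^{drN}+\tfrac49M_n .
\]
Hence $M_n\leq2e^{drN}$. This bound is independent of $n$, and the proposition follows.\qed

\section{Proof of Theorem \ref{main}}\label{sec:end}

Take $r$ as in \eqref{radius} and $\theta$ as in Proposition \ref{interp}. Let $f\in E_\mu$ and $B=2e^{3dKr\lambda}$. Propositions \ref{interp} and \ref{analytic} give, for $0<\varepsilon\leq1$,
\[
\|f\|^2\leq\varepsilon^{-1}\|f\|^2_{L^2(\omega)}+\varepsilon^\theta B^2\|f\|^2 .
\]
With $\varepsilon=(2B^2)^{-1/\theta}$, the last term equals $\|f\|^2/2$, and therefore
\[
\|f\|^2\leq2\,(2B^2)^{1/\theta}\,\|f\|^2_{L^2(\omega)} .
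\]
Since $\lambda\leq1+\sqrt{\mu_+}$ and $\sqrt{\det g}$ is bounded above and below, this is \eqref{spec}, with $C=3dKr/\theta$ and a constant $A$ independent of $\mu$ and $f$.\qed

\begin{remark}
For fixed $R$, our constant $C$ is of order $1/\delta$. Theorem \ref{main}, like its counterpart in \cite{LM}, makes no assertion about this dependence. In the flat case the sharp order is $\log(1/\delta)$ \cite{Ko}, which the present argument does not reach.
\end{remark}

\end{document}
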